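\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o}
\newcommand{\Ke}{\mathcal{K}_e}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Unique limits of iterated curvature images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivaki proved that the iterates of his curvature image operators converge along a subsequence to a solution of the $L_p$ Minkowski problem, $-n<p<1$, and asked whether the limit depends on the subsequence. We prove that the whole sequence converges for all continuous data in the plane, and for all Dini continuous data and generic continuous data in every dimension. No uniqueness of solutions is needed. We also remove the symmetry assumption from his theorem for every $p\in(-n,1)$, allowing measures as data, and show that the iterates of Petty's curvature image converge exponentially fast to an ellipsoid without affine normalization.
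\end{abstract}

\maketitle

\section{Introduction}
We work in $\mathbb{R}^n$, $n\geq 2$. Given a positive continuous function $\varphi$ on the unit sphere, the $L_p$ Minkowski problem seeks a convex body $L$ whose support function $h_L$ and curvature function $f_L$ are related by
\begin{equation}\label{lp}
\varphi h_L^{1-p}f_L=\textrm{const}.
\end{equation}
For $-n<p<1$, we show that solving the classical Minkowski problem repeatedly leads to one definite solution of \eqref{lp}, under mild hypotheses and even when there are many solutions.

In terms of the surface area measure $S_L$ and a given Borel measure $\mu$ on $\Sp$, the problem reads
\begin{equation}\label{lpm}
h_L^{1-p}\,dS_L=c\,d\mu,\qquad c>0.
\end{equation}
Equation \eqref{lp} corresponds to $d\mu=d\sigma/\varphi$, with $\sigma$ the spherical Lebesgue measure. Lutwak \cite{Lut93} posed the problem for $p>1$. For $-n<p<1$, existence theorems were obtained by Chou--Wang \cite{CW}, Chen--Li--Zhu \cite{CLZ} and Bianchi--B\"or\"oczky--Colesanti--Yang \cite{BBCY}. If $2-n<p<1$, a solution may have the origin on its boundary, even for positive continuous $\varphi$; see \cite{BBC}.

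Building on work of Petty \cite{Petty} and Lutwak \cite{Lut86}, Ivaki \cite{Iva16,Iva} considered the operator $\Lambda=\Lambda_p^\varphi$ given by
\begin{equation}\label{old}
f_{\Lambda K}=\frac{nV(K)}{\int h_K^p\varphi^{-1}d\sigma}\,\frac{h_K^{p-1}}{\varphi},
\qquad \int u\,\frac{h_{\Lambda K}^{p-1}}{\varphi}\,d\sigma=o.
\end{equation}
Petty's curvature image is the case $p=-n$, $\varphi\equiv1$. Theorem 1.1 of \cite{Iva} has three parts. First, a \emph{subsequence} of $\Lambda^iK$ converges to a solution of \eqref{lp} if $-n<p<1$ and $\varphi,K$ are origin-symmetric, or if $-n<p\leq 1-n$. Second, for $\varphi\equiv 1$ and $-n<p<1$, the iterates tend to an origin-centered ball. Third, for Petty's operator there are $\ell_i\in SL(n)$ such that $\ell_i\Lambda^iK$ tends to an origin-centered ball. All these limits are in the Hausdorff distance. The paper ends by asking whether the limit is independent of the subsequence, and whether there is a convergent iteration for $p>1$. The later capillary version of the scheme, due to Hu and Ivaki \cite{HI}, also assumes even data and passes to a subsequence.

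Independence of the subsequence is automatic when solutions of a given volume are unique. This holds for $\varphi\equiv1$ by \cite{BCD}, and the recently announced proof of the logarithmic Brunn--Minkowski inequality \cite{OAI} bears on the even case with $0\leq p<1$. For $-n<p<0$, however, uniqueness can fail even for smooth even data; see \cite{Mil}. We use the dynamics instead. Each step increases an entropy by at least a constant times the square of its length. Combined with a \L ojasiewicz--Simon inequality, this shows that the orbit has finite length.

To state the result, call $K$ \emph{centered} if the $p$-mean of $h_{K-z}$ with respect to $\mu$ is maximal over $z\in K$ at $z=o$. Every convex body has exactly one centered translate. When $o\in\operatorname{int}K$, the condition means $\int uh_K^{p-1}d\mu=o$, as in \cite{Iva}. Definition \ref{def op} extends \eqref{old} to all centered bodies, including those with $o\in\partial K$. A function is \emph{Dini continuous} if its modulus of continuity $\omega_0$ satisfies $\int_0^1\omega_0(r)r^{-1}dr<\infty$; H\"older continuous functions are examples.

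\begin{theorem}\label{main}
Let $K$ be a centered convex body and put $K_i=\Lambda^iK$.
\begin{enumerate}
\item Let $d\mu=d\sigma/\varphi$ with $\varphi$ positive and continuous. Assume that $-n<p<1$ and $\varphi,K$ are origin-symmetric, or that $-n<p\leq 2-n$. Then the whole sequence $K_i$ converges in the Hausdorff distance to a solution $L$ of \eqref{lp} in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $\varphi$ is Dini continuous;
\item $\varphi$ lies in a certain dense $G_\delta$ subset, independent of $K$, of the positive continuous functions (of the even ones, under the first assumption).
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, $\|h_{K_i}-h_L\|_{C^2}=O(i^{-\gamma})$ for some $\gamma>0$.
\item Let $\mu$ be a nonzero finite Borel measure, with no symmetry, such that
\begin{itemize}
\item $0<p<1$ and $\mu$ is not concentrated on a great subsphere, or
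\item $p=0$ and $\mu$ vanishes on great subspheres, or
\item $-n<p<0$ and $\mu$ has a density in $L^{\frac{n}{n+p}}(\sigma)$.
\end{itemize}
Then $\{K_i\}$ is bounded, the Hausdorff distance between $K_i$ and $K_{i+1}$ tends to zero, and every limit point is a centered convex body solving \eqref{lpm}, with the same constant $c$. If $d\mu=d\sigma/\varphi$ with $\varphi$ as in \textup{(a)} or \textup{(b)}, and some limit point $L$ has the origin in its interior, then $\|h_{K_i}-h_L\|_{C^2}=O(i^{-\gamma})$ for some $\gamma>0$.
\item Let $\varphi\equiv 1$, $-n\leq p<1$ and $o\in\operatorname{int}K$. Then $\|h_{K_i}-h_L\|_{C^2}=O(e^{-\gamma i})$ for some $\gamma>0$, where $L$ is an origin-centered ball if $p>-n$ and an origin-centered ellipsoid if $p=-n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The existence of solutions in (2) is known \cite{CLZ,BBCY}; what is new is that the iteration finds them. For $n\geq3$, part (1) leaves Ivaki's question open for a meager set of continuous functions, none of which is Dini continuous.
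\end{remark}

For $p>1$, a relaxed form of the operator (Definition \ref{def relax}) gives an answer to the other question in \cite{Iva}.

\begin{theorem}\label{second}
Let $p>1$ and let $\mu$ be even and not concentrated on a great subsphere. For every origin-symmetric convex body $K$, the relaxed curvature images $\Theta^iK$ converge in the Hausdorff distance to the origin-symmetric solution of \eqref{lpm} with volume $V(K)$.
\end{theorem}

Deducing uniqueness of limits from a gradient inequality is the method of \L ojasiewicz \cite{Loj} and Simon \cite{Sim}, and the proof of Lemma \ref{LS} follows Simon's reduction. Andrews \cite{And} applied the method to smooth curvature flows of convex hypersurfaces. The summation argument for discrete schemes in Lemma \ref{trap} comes from Absil--Mahony--Andrews \cite{AMA} and Attouch--Bolte \cite{AB}. To reach Dini data we use Spanne's mean oscillation spaces \cite{Spa} and Campanato's iteration. The choice of center and estimates like Lemma \ref{coercive} are familiar from \cite{CW,AGN,BBCY}. The monotonicity in Lemma \ref{mono}(1) is due to Ivaki \cite{Iva} in the setting of \eqref{old}.

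\section{Background and notation}
Our reference for convex geometry is \cite{Sch}. Convex bodies are compact and have interior points. We write $\Ko$ for those with the origin in their interior, $\Ke$ for the origin-symmetric ones, $B$ for the unit ball and $V$ for volume. Unless indicated otherwise, integrals are over $\Sp$, and $\|\cdot\|$ is the norm of $L^2(\sigma)$. Positive constants $c,C$ may change from line to line.

The mixed volume $V_1(K,L)=\frac1n\int h_L\,dS_K$ satisfies Minkowski's inequality
\begin{equation}\label{mink}
V_1(K,L)^n\geq V(K)^{n-1}V(L),
\end{equation}
with equality only for homothetic bodies. By Minkowski's existence theorem, a finite measure with barycenter $o$ that is not concentrated on a great subsphere equals $S_K$ for a convex body $K$, unique up to translation. The map $K\mapsto S_K$ is weakly continuous, and its restriction to $\Ke$ has a continuous inverse.

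If $L$ has a unique supporting hyperplane at each boundary point, then a convex body $M$ with
\begin{equation}\label{AF}
V(M,L,\dots,L)^2=V(M,M,L,\dots,L)\,V(L)
\end{equation}
is homothetic to $L$; see \cite[Theorem 7.6.8]{Sch}.

For $h\in C^2(\Sp)$ put $f(h)=\det(\nabla^2h+hI)$ and $V(h)=\frac1n\int hf(h)\,d\sigma$. If $\nabla^2h+hI>0$, then $h$ is the support function of a body of class $C^2_+$ with curvature function $f(h)$ and volume $V(h)$, and $DV(h)k=\int kf(h)\,d\sigma$.

\begin{lemma}\label{reg}
Suppose $dS_K=f_K\,d\sigma$ with $f_K$ positive and continuous, and Dini continuous if $n\geq3$. Then $h_K\in C^2$ and $\nabla^2h_K+h_KI>0$.
\end{lemma}
\begin{proof}
For $n=2$ we have $h_K''+h_K=f_K$. For $n\geq 3$, the restriction $v$ of $h_K$ to a tangent hyperplane $e+e^\perp$ of the sphere is an Aleksandrov solution of
\begin{equation}\label{MA}
\det D^2v(y)=(1+|y|^2)^{-\frac{n+1}{2}}f_K\Big(\frac{e+y}{|e+y|}\Big),\qquad y\in e^\perp.
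\end{equation}
By Caffarelli \cite{Caf}, the set where $v$ agrees with a supporting affine function is a single point or has no extreme point. In the second case it contains a line. All subgradients of $v$ then lie in a hyperplane, contradicting \eqref{MA}. So $v$ is strictly convex. By Jian--Wang \cite{JW}, a strictly convex solution with a positive Dini continuous right-hand side is $C^2$.
\end{proof}

\section{Curvature image operators}
The operators below are unchanged when $\mu$ is multiplied by a constant. We therefore take $\mu$ to be a probability measure, and we assume that it is not concentrated on a great subsphere. Put $\psi(t)=t^p/p$, or $\psi(t)=\log t$ if $p=0$. For a convex body $K\ni o$, define the $p$-mean $M_p(K)\geq0$ and the entropy $J(K)$ by
\[
\psi(M_p(K))=\int\psi(h_K)\,d\mu,\qquad J(K)=\frac1n\log V(K)-\log M_p(K).
\]
The entropy is invariant under dilations, and $e^{nJ}$ is the functional $\mathcal{A}_p^\varphi$ of \cite{Iva}. Except in Definition \ref{def relax} and the proof of Theorem \ref{second}, we assume $p<1$.

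\begin{lemma}\label{center}
For every convex body $K$, the function $z\mapsto M_p(K-z)$ has exactly one maximum point in $K$. Moreover:
\begin{enumerate}
\item If $K$ is centered, then $h_K^{p-1}\in L^1(\mu)$, and $w_K:=-\int uh_K^{p-1}d\mu$ satisfies $h_K(w_K)=0$.
\item A body $K\in\Ko$ is centered if and only if $w_K=o$.
\item If $p\leq 2-n$ and $d\mu=d\sigma/\varphi$, then all centered bodies are in $\Ko$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $z\mapsto\int\psi(h_{K-z})\,d\mu$ is upper semicontinuous on $K$ by Fatou's lemma, and finite in the interior. Since $\mu$ is not concentrated on a great subsphere, it is strictly concave where it is finite. This gives the first claim and (2).

Let $K$ be centered and $z\in\operatorname{int}K$. The quotients
\[
t^{-1}\big(\psi(h_K(u)-t\langle z,u\rangle)-\psi(h_K(u))\big),\qquad 0<t\leq1,
\]
are integrable, have nonpositive integrals, and increase as $t\downarrow0$. Hence
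\[
\int-\langle z,u\rangle h_K^{p-1}d\mu\leq0,
\]
where $0^{p-1}=\infty$. With $r=\min h_{K-z}>0$, we have $-\langle z,u\rangle\geq r/2$ on $\{h_K\leq r/2\}$, and the integrand is bounded elsewhere. Thus $h_K^{p-1}\in L^1(\mu)$, and $\langle z,w_K\rangle\leq0$ for all $z\in K$. This is (1).

If $h_K(u_0)=0$ for some $u_0\in\Sp$, then $h_K(u)\leq C|u-u_0|$, so $h_K^{p-1}\notin L^1(\sigma)$ when $1-p\geq n-1$. This gives (3).
\end{proof}

\begin{definition}\label{def op}
For centered $K$, let $\Lambda K$ be the centered convex body with
\[
S_{\Lambda K}=c_K\big(h_K^{p-1}\mu+|w_K|\,\delta_{w_K/|w_K|}\big),\qquad c_K=\frac{nV(K)}{\int h_K^p\,d\mu}.
\]
The point mass is omitted if $w_K=o$.
\end{definition}

This measure has barycenter $o$, so $\Lambda K$ exists and is unique. By Lemma \ref{center}(2), the definition agrees with \eqref{old} in the cases treated in \cite{Iva}. If $\mu$ is even, then bodies in $\Ke$ are centered and $\Lambda$ maps $\Ke$ to itself. The point mass sits at a zero of $h_K$, and $h_K>0$ holds $\mu$-almost everywhere. Therefore
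\begin{equation}\label{ident}
h_K^{1-p}\,dS_{\Lambda K}=c_K\,d\mu,\qquad V_1(\Lambda K,K)=V(K).
\end{equation}

\begin{lemma}\label{mono}
Let $K$ be centered, $v=V(\Lambda K)/V(K)$ and $s=M_p(\Lambda K)/M_p(K)$.
\begin{enumerate}
\item We have $s\leq v\leq1$ and $J(\Lambda K)-J(K)\geq\frac{n-1}{n}\log\frac1v$.
\item If $d\mu=d\sigma/\varphi$ and $0<a\leq h_K,h_{\Lambda K}\leq b$, then
\[
1-v\leq C\|h_{\Lambda K}-h_K\|,\qquad \|h_{\Lambda K}-h_K\|^2\leq C\big(J(\Lambda K)-J(K)\big),
\]
where $C$ depends only on $n,p,\varphi,a,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
From \eqref{mink} and \eqref{ident} we get $v\leq1$. Let $g=h_{\Lambda K}/h_K$ and let $\nu$ be the probability measure proportional to $h_K^p\mu$. Integrating $h_{\Lambda K}$ against $S_{\Lambda K}$ gives $\int g\,d\nu\leq v$, with equality if $w_K=o$. Also $\int\psi(g)\,d\nu=\psi(s)$. Jensen's inequality yields $s\leq v$, and (1) follows from
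\begin{equation}\label{split}
J(\Lambda K)-J(K)=\frac{n-1}{n}\log\frac1v+\log\frac vs .
\end{equation}

In (2) we have $w_K=o$, so $v=\int g\,d\nu$, which gives the first estimate. The values of $g$, and the numbers $v$ and $s$, lie in $[a/b,b/a]$, where $\psi''\leq-c$. By Taylor's formula,
\[
\int(g-v)^2d\nu\leq C\big(\psi(v)-\psi(s)\big)\leq C\log\frac vs .
\]
Add $(1-v)^2\leq\log\frac1v$ and use \eqref{split} to bound $\int(g-1)^2d\nu$.
\end{proof}

\begin{lemma}\label{coercive}
Let $p,\mu$ be as in Theorem \ref{main}\textup{(2)}. For each $t\in\mathbb{R}$, the centered bodies with $V=1$ and $J\geq t$ are uniformly bounded. Moreover, $J$ is bounded above on the set of all centered bodies.
\end{lemma}
\begin{proof}
Let $K$ be centered with $V(K)=1$. By John's theorem, $E\subset K-z\subset nE$ for some $z\in K$ and an origin-centered ellipsoid $E$. Then $V(E)\geq n^{-n}$ and $M_p(K)\geq M_p(E)$. Let $R$ be the longest semiaxis of $E$ and $e$ its direction, so that $h_E(u)\geq R|\langle u,e\rangle|$. For the first claim it suffices to show that $M_p(E)\to\infty$ uniformly as $R\to\infty$. Put $\Omega=\{u:|\langle u,e\rangle|\leq\delta\}$.

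If $p>0$, then $M_p(E)^p\geq R^p\min_e\int|\langle u,e\rangle|^pd\mu$, and the minimum is positive.

If $p=0$, use compactness to choose $\delta>0$ with $\mu(\Omega)\leq\frac1{2n}$ for all $e$. We have $h_E\geq cR^{1-n}$ everywhere and $h_E\geq\delta R$ off $\Omega$. Hence $\log M_p(E)\geq\frac12\log R-C$ for $R\geq1$.

If $p<0$, H\"older's inequality and $\int h_E^{-n}d\sigma=nV(B)^2/V(E)$ give
\[
\int h_E^p\,d\mu\leq(\delta R)^p+C\Big\|\frac{d\mu}{d\sigma}\Big\|_{L^{n/(n+p)}(\Omega)}.
\]
With $\delta=R^{-1/2}$, the right side tends to zero uniformly in $e$.

Finally, the centered bodies with $V=1$ and $J\geq0$, being uniformly bounded, each contain a ball of some fixed radius $r>0$. For them $M_p\geq r$, so $J\leq-\log r$.
\end{proof}

\begin{definition}\label{def relax}
Let $p>1$, let $\mu$ be even and $K\in\Ke$. Define $\Lambda K\in\Ke$ by $S_{\Lambda K}=c_Kh_K^{p-1}\mu$; then \eqref{ident} still holds. Let $t$ be the smallest maximum point of $J((1-t)K+t\Lambda K)$ on $[0,1]$. The \emph{relaxed curvature image} $\Theta K$ is the dilate of $(1-t)K+t\Lambda K$ with volume $V(K)$.
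\end{definition}

\section{Estimates near a fixed point}\label{local}
Throughout this section $d\mu=d\sigma/\varphi$, where $\varphi$ is positive and continuous, and Dini continuous if $n\geq3$. We fix a centered body $L\in\Ko$ with $\Lambda L=L$.

We need a Banach algebra that contains $1/\varphi$ and in which elliptic estimates hold without loss. For $n=2$, take $X=C(\mathbb{S}^1)$ and $Y=C^2(\mathbb{S}^1)$. For $n\geq3$, let $\omega_0$ be the modulus of continuity of $1/\varphi$ and put
\[
\omega(r)=r^{1/2}+\sup_{0<s\leq1}\omega_0(s)\min\{1,(r/s)^{1/2}\}.
\]
Then $\omega$ is increasing, $\omega\geq\omega_0$ on $(0,1]$, and $\omega(r)r^{-1/2}$ is nonincreasing. Also $\sum_j\omega(2^{-j})<\infty$, because
\[
\omega(2^{-j})\leq2^{-j/2}+2\sum_{k=0}^j2^{(k-j)/2}\omega_0(2^{-k}).
\]
For a ball $B_r$ of radius $r$, let $\osc(g,B_r)$ be the root mean square deviation of $g$ from its mean on $B_r$. Let $X$ be the Banach space of continuous functions on $\Sp$ with
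\[
\|g\|_X=\|g\|_\infty+\sup_{B_r,\ r\leq1}\frac{\osc(g,B_r)}{\omega(r)}<\infty .
\]
It contains $1/\varphi$ and $C^{1/2}$. It is an algebra, since
\[
\osc(gk,B_r)\leq\|g\|_\infty\osc(k,B_r)+\|k\|_\infty\osc(g,B_r).
\]
Comparing means over balls of dyadic radii gives $|g(x)-g(y)|\leq C\|g\|_X\sum_{k\geq j}\omega(2^{-k})$ when $|x-y|\leq2^{-j}$. So $X$ embeds compactly in $C(\Sp)$.

Let $Y$ be the space of $k\in C^2(\Sp)$ with $\|k\|_Y=\|k\|_{C^2}+\|D^2k\|_X<\infty$, where $D^2k$ is the Hessian of the one-homogeneous extension. It embeds compactly in $C^2$. Since $\omega(2r)\leq2\omega(r)$, smooth local coordinates give equivalent norms on $X$ and $Y$.

\begin{lemma}\label{schauder}
We have $h_L\in Y$ and $\nabla^2h_L+h_LI>0$. Every operator $Tk=a^{ij}\nabla_{ij}k+bk$ with coefficients in $X$ and $(a^{ij})>0$ is Fredholm of index zero, both from $Y$ to $X$ and from $W^{2,2}$ to $L^2$.
\end{lemma}
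\begin{proof}
Lemma \ref{reg} applies to $f_L=c_Lh_L^{p-1}/\varphi$. For $n=2$ the rest is immediate, since $T/a^{11}$ is a compact perturbation of $k\mapsto k''-k$. Let $n\geq3$.

\emph{An oscillation estimate.} Consider concentric balls $B_r\subset\mathbb{R}^{n-1}$, $r\leq r_0$, and $v\in C^2(\overline{B_{r_0}})$. Put $\Phi(r)=\osc(D^2v,B_r)$. For a constant positive definite matrix $A$ and $0<\tau\leq\frac12$,
\begin{equation}\label{camp}
\Phi(\tau r)\leq C\tau\,\Phi(r)+C\tau^{-\frac{n-1}{2}}\osc(A^{ij}v_{ij},B_r),
\end{equation}
where $C$ depends only on $n$ and on bounds for the eigenvalues of $A$. Indeed, let $w$ vanish on $\partial B_r$ and solve $A^{ij}w_{ij}=A^{ij}v_{ij}-m$, where $m$ is the mean of $A^{ij}v_{ij}$ on $B_r$. The $L^2$ estimate bounds the root mean square of $D^2w$ on $B_r$ by $C\osc(A^{ij}v_{ij},B_r)$. The entries of $D^2(v-w)$ solve the homogeneous equation, and the interior gradient estimate for them gives \eqref{camp}.

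Fix $\tau$, and then $\varepsilon>0$, so that $C\tau+C\tau^{-\frac{n-1}2}\varepsilon\leq\frac12\tau^{1/2}$. Suppose that for every $r\leq r_0$ some matrix $A$ within the given bounds satisfies
\begin{equation}\label{hyp}
\osc(A^{ij}v_{ij},B_r)\leq N\omega(r)+\varepsilon\Phi(r).
\end{equation}
As $\omega(\tau r)\geq\tau^{1/2}\omega(r)$, we get $\frac{\Phi(\tau r)}{\omega(\tau r)}\leq\frac12\frac{\Phi(r)}{\omega(r)}+CN$. Iterating,
\begin{equation}\label{concl}
\Phi(r)\leq C\big(N+\sup|D^2v|\big)\,\omega(r),\qquad r\leq r_0,
\end{equation}
where $C$ now depends on $r_0$ as well.

\emph{Regularity of $L$.} Let $v$ be as in \eqref{MA} for the body $L$, and let the centers of the balls range over a compact set. Let $H$ be the mean of $D^2v$ on $B_r$ and $A$ its cofactor matrix. Then
\[
\det D^2v=\det H+A^{ij}(v_{ij}-H_{ij})+O(|D^2v-H|^2).
\]
Since $f_L\in X$ and $D^2v$ is continuous and positive definite, \eqref{hyp} holds once $r_0$ is small. Hence $h_L\in Y$.

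\emph{The linear operator.} For $k\in Y$, work in local coordinates and let $A$ be the mean of $(a^{ij})$ on $B_r$. Writing $A^{ij}k_{ij}=a^{ij}k_{ij}-(a^{ij}-A^{ij})k_{ij}$, we obtain \eqref{hyp} with $N=C(\|Tk\|_X+\|k\|_{C^2})$. By \eqref{concl},
\[
\|k\|_Y\leq C(\|Tk\|_X+\|k\|_{C^2}).
\]
So $T:Y\to X$ has finite-dimensional kernel and closed range. The same holds for all operators on the segment from $T$ to $\Delta-1$, and the index is constant along a continuous path of such operators \cite[Chapter IV, \S5]{Kato}.

The operator $\Delta-1$ is injective, hence bounded below. It is also onto. Indeed, averaging $g\in X$ over small rotations gives smooth functions $g_j\to g$ uniformly with $\|g_j\|_X\leq\|g\|_X$. The functions $(\Delta-1)^{-1}g_j$ are bounded in $Y$, and a subsequence converges in $C^2$ to a preimage of $g$, which lies in $Y$. Thus the index is zero. The same homotopy works from $W^{2,2}$ to $L^2$, by the $L^2$ estimate for continuous coefficients \cite[Theorem 9.11]{GT}.
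\end{proof}

One application of $\Lambda$ turns closeness in $L^2$ into closeness in $Y$.

\begin{lemma}\label{smooth}
There is $\rho_0>0$ such that any centered bodies $K,M$ with $\|h_K-h_L\|<\rho_0$ and $\|h_M-h_L\|<\rho_0$ belong to $\Ko$ and satisfy
\[
\|h_K-h_M\|_\infty+\|h_{\Lambda K}-h_{\Lambda M}\|_Y\leq C\|h_K-h_M\|^{\frac1{n+1}}.
\]
\end{lemma}
\begin{proof}
Since $h_K(u)\geq\max\{\langle x,u\rangle,0\}$ for $x\in K$, these bodies are uniformly bounded, and their support functions are uniformly Lipschitz. Functions $k$ in a bounded subset of $C^{0,1}(\Sp)$ satisfy
\[
\|k\|_\infty\leq C\|k\|^{\frac2{n+1}},\qquad\|k\|_{C^{1/2}}\leq C\|k\|_\infty^{1/2}.
\]
So for small $\rho_0$ we have $h_K,h_M\geq\frac12\min h_L$, and $f_{\Lambda K}=c_Kh_K^{p-1}/\varphi$. Apply the same inequalities to $h_K^{p-1}-h_M^{p-1}$ and use $|c_K-c_M|\leq C\|h_K-h_M\|_\infty$. This gives
\begin{equation}\label{fX}
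\|f_{\Lambda K}-f_{\Lambda M}\|_X\leq C\|h_K-h_M\|^{\frac1{n+1}}.
\end{equation}

Let $Q$ be the $L^2(\sigma)$-orthogonal projection onto the linear functions. Near $h_L$, consider the smooth map
\[
F:Y\to X,\qquad F(h)=f(h)+Q(h^{p-1}/\varphi).
\]
Here $Qf(h)=0$, because surface area measures have barycenter $o$. Also $F(h_L)=f_L$. By Lemma \ref{schauder}, $DF(h_L)$ is Fredholm of index zero.

Suppose $DF(h_L)k=0$. Applying $Q$, we find
\[
Q(h_L^{p-2}k/\varphi)=0,\qquad Df(h_L)k=0.
\]
For small $t>0$, $h_L+tk$ is the support function of a body $L_t$. By the second equation, the mixed area measure $S(L_t,L,\dots,L)$ equals $S_L$. Hence $V(L_t,L_t,L,\dots,L)=V(L_t,L,\dots,L)=V(L)$. By \eqref{AF}, $L_t$ is homothetic to $L$, and the ratio must be one. So $k$ is linear. The first equation now gives $\int h_L^{p-2}k^2d\mu=0$, that is, $k=0$.

Thus $F$ has a Lipschitz local inverse near $f_L$. By \eqref{fX} with $M=L$, the function $h=F^{-1}(f_{\Lambda K})$ is defined if $\rho_0$ is small. As $Qf_{\Lambda K}=0$, we get $Q(h^{p-1}/\varphi)=0$ and $f(h)=f_{\Lambda K}$. So $h$ is the support function of a centered translate of $\Lambda K$, which means $h=h_{\Lambda K}$. The same holds for $M$, and the claim follows from \eqref{fX}.
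\end{proof}

For small $k\in Y$, let $\mathcal{E}(k)=J(h_L+k)-J(h_L)$, where bodies are identified with their support functions. Then $D\mathcal{E}(k)l=\int\G(k)\,l\,d\sigma$ with
\begin{equation}\label{grad}
\G(k)=\frac{f(h)}{nV(h)}-\frac{h^{p-1}}{\varphi\int h^p\,d\mu},\qquad h=h_L+k.
\end{equation}
Since $\Lambda L=L$, we have $\G(0)=0$.

\begin{lemma}\label{LS}
There are $\theta\in(0,\frac12]$ and $C$ such that
\[
|\mathcal{E}(k)|^{1-\theta}\leq C\|\G(k)\|
\]
for all $k$ near $0$ in $Y$. If $\varphi$ is constant, $-n\leq p<1$ and $L$ is an origin-centered ball, one can take $\theta=\frac12$.
\end{lemma}
\begin{proof}
The map $f:Y\to X$ is a continuous polynomial, because $X$ is an algebra. Powers and the logarithm of $h_L+k$ are given by power series in $k/h_L$ that converge in $X$. Hence $\mathcal{E}:Y\to\mathbb{R}$ and $\G:Y\to X$ are real analytic near $0$.

The operator $T=D\G(0)$ is symmetric for the $L^2$ product, since it represents the second derivative of $\mathcal{E}$. It differs by an operator of finite rank from one of the type in Lemma \ref{schauder}. Let $P$ be the $L^2$-orthogonal projection onto the finite-dimensional space $\ker T\subset Y$. By symmetry, $T+P$ is injective on $Y$, so it is an isomorphism onto $X$. As a map from $W^{2,2}$ to $L^2$ it has index zero and dense range, so it is an isomorphism there too.

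It follows that $\N=\G+P$ has an analytic inverse $\Psi$ near $0\in X$. As an operator from $W^{2,2}$ to $L^2$, the derivative $D\G(k)$ depends continuously on $k\in Y$. Integrating along segments, we obtain for $k,l$ in a small ball of $Y$ about $0$ that
\begin{equation}\label{bilip}
c\|\G(k)-\G(l)\|\leq\|k-l\|_{W^{2,2}}\leq C\|\N(k)-\N(l)\|.
\end{equation}
Given a small $k$, take $l=\Psi(Pk)$. Then $\N(k)-\N(l)=\G(k)$. By \eqref{bilip}, $\|k-l\|_{W^{2,2}}\leq C\|\G(k)\|$, and $\|\G\|\leq C\|\G(k)\|$ on the segment from $k$ to $l$. Therefore
\[
|\mathcal{E}(k)-\mathcal{E}(l)|\leq C\|\G(k)\|^2.
\]
The restriction $\Gamma$ of $\mathcal{E}\circ\Psi$ to $\ker T$ is analytic and $\Gamma(0)=0$. \L ojasiewicz's inequality \cite{Loj} gives $|\Gamma|^{1-\theta}\leq C|\nabla\Gamma|$ near $0$ for some $\theta\in(0,\frac12]$. Thus
\[
|\mathcal{E}(l)|^{1-\theta}\leq C|\nabla\Gamma(Pk)|\leq C\|\G(l)\|\leq C\|\G(k)\|.
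\]
The last two displays prove the first claim.

For the second, we may assume $L=B$ by scaling. With $\bar k$ the mean of $k$, differentiating \eqref{grad} gives
\[
\sigma(\Sp)\,Tk=\Delta k+(n-p)(k-\bar k).
\]
The eigenvalues of $-\Delta$ begin with $0$, $n-1$, $2n$. So $\ker T$ consists of the constants if $p>-n$, and of the quadratic forms if $p=-n$. Consider the functions $k=h_E-1$, where $E$ runs through the origin-centered balls in the first case and the origin-centered ellipsoids in the second. They form a manifold whose tangent space at $0$ is $\ker T$, so their projections $Pk$ fill a neighborhood of $0$ in $\ker T$. They satisfy $\mathcal{E}(k)=0$ and $\G(k)=0$, and hence $\Psi(Pk)=k$. Thus $\Gamma$ vanishes near $0$, and $\theta=\frac12$ is admissible.
\end{proof}

\section{Passing to the limit}
For a centered body $K$, write $K_i=\Lambda^iK$ and $h_i=h_{K_i}$.

\begin{lemma}\label{trap}
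In the setting of Section \ref{local}, there is $\delta>0$ with the following property. If $K$ is centered, $\|h_K-h_L\|<\delta$, and $J(K_i)\leq J(L)$ for all $i$, then there is a centered body $L'\in\Ko$ with $J(L')=J(L)$ and
\[
\|h_i-h_{L'}\|_Y=O(i^{-\gamma})\quad\text{for some }\gamma>0.
\]
If Lemma \ref{LS} holds with $\theta=\frac12$, the convergence is exponential.
\end{lemma}
\begin{proof}
Put $d_i=\|h_{i+1}-h_i\|$ and $e_i=J(L)-J(K_i)$. The $e_i$ are nonnegative and nonincreasing. By Lemma \ref{smooth}, we can fix $\rho\in(0,\rho_0)$ such that, whenever
\begin{equation}\label{near}
\|h_i-h_L\|<\rho,
\end{equation}
the functions $h_i,h_{i+1},h_{i+2}$ take values in $[\frac12\min h_L,2\max h_L]$ and Lemma \ref{LS} applies to $h_{i+1}-h_L$. For such $i$,
\[
\G(h_{i+1}-h_L)=\frac1\varphi\left(\frac{V(K_i)}{V(K_{i+1})}\frac{h_i^{p-1}}{\int h_i^p\,d\mu}-\frac{h_{i+1}^{p-1}}{\int h_{i+1}^p\,d\mu}\right).
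\]
By Lemma \ref{mono}(2), this function has $L^2$ norm at most $Cd_i$. So Lemmas \ref{LS} and \ref{mono}(2) give
\begin{equation}\label{three}
e_{i+1}^{1-\theta}\leq Cd_i,\qquad d_i^2\leq C(e_i-e_{i+1}),\qquad d_{i+1}^2\leq C(e_{i+1}-e_{i+2}).
\end{equation}
By concavity of $t^\theta$,
\[
d_{i+1}^2\leq Ce_{i+1}^{1-\theta}(e_{i+1}^\theta-e_{i+2}^\theta)\leq Cd_i(e_{i+1}^\theta-e_{i+2}^\theta).
\]
Hence $2d_{i+1}\leq d_i+C(e_{i+1}^\theta-e_{i+2}^\theta)$. If \eqref{near} holds for $j\leq i\leq m$, summation yields
\begin{equation}\label{length}
\sum_{i=j}^{m+1}d_i\leq2d_j+Ce_{j+1}^\theta\leq Ce_j^\theta,
\end{equation}
with $C$ independent of $K,j,m$.

As $\delta\to0$, $h_0\to h_L$ uniformly and so $e_0\to0$. Choose $\delta$ so small that $\delta+Ce_0^\theta<\rho$. By induction, \eqref{length} with $j=0$ shows that \eqref{near} holds for all $i$.

Now \eqref{three} gives $e_{i+1}^{2-2\theta}\leq C(e_i-e_{i+1})$ for all $i$. If $\theta=\frac12$, the $e_i$ decay exponentially. In general, $e_{i+1}^2\leq C(e_i-e_{i+1})$. Separating the cases $e_{i+1}\leq e_i/2$ and $e_{i+1}>e_i/2$, we get $e_{i+1}^{-1}-e_i^{-1}\geq c$ as long as $e_{i+1}>0$. Thus $e_i=O(1/i)$. Finally, Lemma \ref{smooth} and \eqref{length} give
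\[
\|h_{m+1}-h_{j+1}\|_Y\leq Ce_j^{\frac{\theta}{n+1}},\qquad m\geq j.
\]
So $h_i$ converges in $Y$ at the stated rate. The limit is the support function of some $L'\in\Ko$ with $w_{L'}=o$ and $J(L')=J(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(2)}]
By Lemma \ref{mono}(1), $V(K_i)$ and $M_p(K_i)$ are nonincreasing, $J(K_i)$ is nondecreasing, and
\[
\frac{n-1}{n}\log\frac{V(K)}{V(K_i)}\leq J(K_i)-J(K).
\]
By Lemma \ref{coercive}, $V(K_i)$ and $M_p(K_i)$ have positive limits and the $K_i$ are uniformly bounded. In particular, $c_{K_i}$ tends to some $c>0$, and all limit points are convex bodies of the same volume. Moreover,
\[
\int h_i^{p-1}d\mu\leq c_{K_i}^{-1}S_{K_{i+1}}(\Sp)\leq C.
\]
Since $|\psi(t)|=o(t^{p-1})$ as $t\to0$, the functions $\psi(h_i)$ are uniformly integrable.

Suppose $K_{i_j}\to L$. By Fatou's lemma, $h_L>0$ holds $\mu$-almost everywhere. By uniform integrability, $M_p(K_{i_j})\to M_p(L)$. Hence $c_L=c$ and $J(K_i)\uparrow J(L)$. For $z\in\operatorname{int}L$,
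\[
M_p(L-z)=\lim M_p(K_{i_j}-z)\leq\lim M_p(K_{i_j})=M_p(L).
\]
This extends to $z\in\partial L$, because $h_{L-(1-t)z-tz_0}\geq(1-t)h_{L-z}$ for $z_0\in\operatorname{int}L$ and $0<t<1$. So every limit point is centered.

Suppose that also $K_{i_j+1}\to L'$. By \eqref{ident}, $V_1(L',L)=V(L)=V(L')$. By the equality case of \eqref{mink}, $L'$ is a translate of $L$. Both are centered, so $L'=L$. In view of the Blaschke selection theorem, the distance between $K_i$ and $K_{i+1}$ therefore tends to zero. Letting $j\to\infty$ in $h_{i_j}^{1-p}dS_{K_{i_j+1}}=c_{K_{i_j}}d\mu$ gives \eqref{lpm}.

If $L\in\Ko$, then \eqref{lpm} with $c=c_L$ says that $\Lambda L=L$. Under (a) or (b), Lemma \ref{trap} applies to the orbit of $K_{i_j}$ for large $j$. That orbit converges at the stated rate, and its limit can only be $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(1)}]
Every limit point lies in $\Ko$, by symmetry or by Lemma \ref{center}(3). So cases (a) and (b) follow from part (2).

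For (c) we do not normalize $\varphi$, and in the symmetric case all functions and bodies below are taken origin-symmetric. For $m\in\mathbb{N}$, consider the compact set
\[
Z_m(\varphi)=\{M:\ m^{-1}B\subset M\subset mB,\ \ \varphi h_M^{1-p}dS_M=d\sigma\}.
\]
Let $U_m$ be the set of positive continuous $\varphi$ for which $Z_m(\varphi)$ has no compact connected subset of diameter at least $1/m$.

\emph{$U_m$ is open.} Let $\varphi_j\to\varphi$ uniformly, and let $\mathcal{C}_j\subset Z_m(\varphi_j)$ be compact and connected with diameter at least $1/m$. The convex bodies between $m^{-1}B$ and $mB$ form a compact metric space. So a subsequence of the sets $\mathcal{C}_j$ converges to a compact connected set of diameter at least $1/m$. This set lies in $Z_m(\varphi)$ by the weak continuity of surface area measures.

\emph{$U_m$ is dense.} As $n>\dim\Sp$, the Sobolev space $W^{1,n}(\Sp)$ is a separable Banach algebra of H\"older continuous functions. Consider the smooth map
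\[
H:\{h\in W^{3,n}:\ h>0,\ \nabla^2h+hI>0\}\to W^{1,n},\qquad H(h)=h^{1-p}f(h).
\]
Applying \cite[Theorem 9.11]{GT} to the first derivatives of $k$ gives
\[
\|k\|_{W^{3,n}}\leq C\big(\|DH(h)k\|_{W^{1,n}}+\|k\|_{C^2}\big).
\]
The homotopy in Lemma \ref{schauder} then shows that $H$ is Fredholm of index zero. By the Sard--Smale theorem \cite{Sma}, its regular values are dense. Let $1/\varphi$ be a positive regular value. If $M\in Z_m(\varphi)$, then $h_M\in C^2$ by Lemma \ref{reg}. Taking difference quotients in \eqref{MA} and using \cite[Theorem 9.11]{GT} again, we get $h_M\in W^{3,n}$. Hence $h_M$ belongs to $H^{-1}(1/\varphi)$, which is discrete in a separable space. So $Z_m(\varphi)$ is countable, and $\varphi\in U_m$.

By Baire's theorem, $\bigcap_mU_m$ is a dense $G_\delta$. Let $\varphi$ belong to it, and let $\mathcal{C}$ be the set of limit points of $\{K_i\}$. It is a compact subset of $\Ko$. It is connected, because the distance between consecutive iterates tends to zero. All its members solve \eqref{lpm} with the same constant, so a fixed dilate of $\mathcal{C}$ lies in $Z_m(\varphi)$ for all large $m$. Hence $\mathcal{C}$ is a single point.
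\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(3)}]
If $p>-n$, then $K_i$ tends to an origin-centered ball $L$ by \cite[Theorem 1.1(2)]{Iva}, and $J(K_i)\uparrow J(L)$. Apply Lemma \ref{trap} with $\theta=\frac12$ to a late iterate.

Let $p=-n$. A body is now centered when its Santal\'o point is the origin, and $nJ(K)=\log(V(K)V(K^*))+\textrm{const}$, where $K^*$ is the polar body. By the Blaschke--Santal\'o inequality, $J\leq J(B)$ on centered bodies, with equality only for origin-centered ellipsoids. By \cite[Theorem 1.1(3)]{Iva}, there are $\ell_i\in SL(n)$ such that $\ell_iK_i$ tends to a ball $rB$. Let $\delta$ be given by Lemma \ref{trap} for this ball, and fix one index $j$ with $\|h_{\ell_jK_j}-r\|<\delta$. The iterates of $\ell_jK_j$ then converge exponentially in $C^2$ to a centered body $E$ with $J(E)=J(B)$, which is an origin-centered ellipsoid. Since $\Lambda$ commutes with $SL(n)$ (see \cite[(7.12)]{Lut90}), these iterates are the bodies $\ell_jK_{j+i}$. So $K_i$ converges exponentially in $C^2$ to $\ell_j^{-1}E$.
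\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Now put $K_i=\Theta^iK$. The volume is constant and $J(K_i)$ is nondecreasing, so $M_p(K_i)\leq M_p(K)$. Since $h_{K_i}(u)\geq|\langle x,u\rangle|$ for $x\in K_i$, the $K_i$ are uniformly bounded. Let $K_{i_j}\to L\in\Ke$. Then $S_{\Lambda K_{i_j}}\to S_{\Lambda L}$ weakly, so $\Lambda K_{i_j}\to\Lambda L$. For $t\in[0,1]$ it follows that
\[
J((1-t)L+t\Lambda L)\leq\lim J(K_{i_j+1})=J(L).
\]
Put $v=V(\Lambda L)/V(L)$. Differentiating at $t=0$ and using \eqref{mink},
\[
0\geq\frac{V_1(L,\Lambda L)}{V(L)}-\frac{\int h_{\Lambda L}h_L^{p-1}d\mu}{\int h_L^p\,d\mu}\geq v^{1/n}-v.
\]
Hence $v\geq1$. Together with $V_1(\Lambda L,L)=V(L)$ and the equality case of \eqref{mink}, this forces $\Lambda L=L$. So $L$ solves \eqref{lpm}. For $p>1$, two solutions of \eqref{lpm} in $\Ko$ are dilates of each other \cite{Lut93}. As $V(L)=V(K)$, there is only one limit point.
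\end{proof}

\section{Questions}
\begin{enumerate}
\item For $n\geq3$, is there a positive continuous $\varphi$ for which an orbit as in Theorem \ref{main}(1) fails to converge? Such a $\varphi$ cannot be Dini continuous, and \eqref{lp} would have a continuum of solutions of equal volume.
\item Let $2-n<p<1$ and let $\varphi$ be smooth. Does the whole sequence $\Lambda^iK$ converge when all its limit points have the origin on their boundary?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony, B. Andrews, \emph{Convergence of the iterates of descent methods for analytic cost functions}, SIAM J. Optim. \textbf{16} (2005), 531--547.

\bibitem{And} B. Andrews, \emph{Monotone quantities and unique limits for evolving convex hypersurfaces}, Int. Math. Res. Not. (1997), no. 20, 1001--1031.

\bibitem{AGN} B. Andrews, P. Guan, L. Ni, \emph{Flow by powers of the Gauss curvature}, Adv. Math. \textbf{299} (2016), 174--201.

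\bibitem{AB} H. Attouch, J. Bolte, \emph{On the convergence of the proximal algorithm for nonsmooth functions involving analytic features}, Math. Program. \textbf{116} (2009), 5--16.

\bibitem{BBC} G. Bianchi, K. J. B\"or\"oczky, A. Colesanti, \emph{Smoothness in the $L_p$ Minkowski problem for $p<1$}, J. Geom. Anal. \textbf{30} (2020), 680--705.

\bibitem{BBCY} G. Bianchi, K. J. B\"or\"oczky, A. Colesanti, D. Yang, \emph{The $L_p$-Minkowski problem for $-n<p<1$}, Adv. Math. \textbf{341} (2019), 493--535.

\bibitem{BCD} S. Brendle, K. Choi, P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem{Caf} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. \textbf{131} (1990), 129--134.

\bibitem{CLZ} S. Chen, Q.-R. Li, G. Zhu, \emph{On the $L_p$ Monge--Amp\`ere equation}, J. Differential Equations \textbf{263} (2017), 4997--5011.

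\bibitem{CW} K.-S. Chou, X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. \textbf{205} (2006), 33--83.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HI} Y. Hu, M. N. Ivaki, \emph{Capillary curvature images}, arXiv:2505.12921.

\bibitem{Iva16} M. N. Ivaki, \emph{Deforming a hypersurface by Gauss curvature and support function}, J. Funct. Anal. \textbf{271} (2016), 2133--2165.

\bibitem{Iva} M. N. Ivaki, \emph{Iterations of curvature images}, Mathematika \textbf{66} (2020), 640--648; arXiv:1911.04534.

\bibitem{JW} H.-Y. Jian, X.-J. Wang, \emph{Continuity estimates for the Monge--Amp\`ere equation}, SIAM J. Math. Anal. \textbf{39} (2007), 608--626.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

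\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, lecture notes, IH\'ES, 1965.

\bibitem{Lut86} E. Lutwak, \emph{On some affine isoperimetric inequalities}, J. Differential Geom. \textbf{23} (1986), 1--13.

\bibitem{Lut90} E. Lutwak, \emph{Centroid bodies and dual mixed volumes}, Proc. London Math. Soc. \textbf{60} (1990), 365--391.

\bibitem{Lut93} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem{Mil} E. Milman, \emph{A sharp centro-affine isospectral inequality of Szeg\"o--Weinberger type and the $L^p$-Minkowski problem}, arXiv:2103.02994.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Petty} C. M. Petty, \emph{Affine isoperimetric problems}, Ann. New York Acad. Sci. \textbf{440} (1985), 113--127.

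\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem{Sma} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{Spa} S. Spanne, \emph{Some function spaces defined using the mean oscillation over cubes}, Ann. Scuola Norm. Sup. Pisa \textbf{19} (1965), 593--608.

\end{thebibliography}

\end{document}
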